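\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\di}{\mathcal{D}_{\infty}}
\newcommand{\Cp}{\mathrm{Cap}}

\begin{document}

\begin{center}
{\bf A two-particle proof of the non-collision property\\
of Dyson's model and other determinantal dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Osada says that, for a determinantal random point field with a
locally Lipschitz kernel, the configurations with a multiple point have capacity
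zero. In particular there are no collisions in Dyson's model in infinite
dimension.

We give a short proof, valid in every dimension and without closability.
The test function is built from a sum of squares over pairs of particles.
One use of the Cauchy--Schwarz inequality bounds its energy by an integral
against the 2-correlation function, and no other information on the field is
needed. We also make precise the definition of capacity that the theorem
requires.
\end{abstract}

\section{Introduction}\label{s:1}

In Dyson's model infinitely many Brownian particles on the line repel each other
according to the formal equations
\begin{equation}
dX^i_t=dB^i_t+\sum_{j\ne i}\frac{dt}{X^i_t-X^j_t}\qquad(i\in\N).
\end{equation}
Spohn \cite{Sp} defined the unlabeled dynamics
$\mathbb{X}_t=\sum_i\delta_{X^i_t}$ as an $L^2$-semigroup, by means of a
Dirichlet form over the determinantal random point field with the sine kernel.
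Osada \cite{O96} realized it as a diffusion. Whether two particles ever meet then
becomes a question of potential theory:

\medskip
{\sf Do the configurations with a multiple point form a set of capacity zero?}
\medskip

In \cite[Theorem 2.1]{O04} Osada gave an affirmative answer for all determinantal
fields with locally Lipschitz kernels. His proof cuts the configuration space
into pieces with a fixed number of particles in a box and none in a layer around
it. On each piece he mollifies a logarithmic cut-off and estimates its energy
through the finite volume density functions.

The simplest proof we know of is due to Assiotis and Suzuki
\cite[Theorem 1.2 and Proposition 4.1]{AS}, who treat closable forms on the line.
They avoid the decomposition by using a test function $\Phi(S)$, where $\Phi$ is
bounded and $S$ is a smooth sum over pairs of particles. Its energy splits into a
two-particle part and a three-particle part. The latter needs a hypothesis on the
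3-correlation function and a separate estimate of a singular double integral.

We keep the form $\Phi(S)$ from \cite{AS}, but take for $S$ a sum of
\emph{squares}. If $S=\sum_{i<j}\varphi(x_i,x_j)^2$, then
\begin{equation}\label{e:idea}
|\nabla_{x_i}S|^2\le 4S\sum_{j\ne i}|\nabla_x\varphi(x_i,x_j)|^2 ,
\end{equation}
and the factor $4S$ is absorbed by $\Phi'(S)^2$. So the three-particle part never
appears. What remains is an integral in one variable, which an explicit cut-off
makes small.

The other ingredients are known. Inequality \eqref{e:idea} is a form of the
convexity inequality for gradients \cite[Theorem 7.8]{LL}. Playing the linear
vanishing of the correlation functions on the diagonal against a logarithmic
cut-off is the idea of \cite{O04}, and our cut-off is a smooth substitute for the
logarithmic one. R\"ockner and Schmuland \cite{RS} had earlier proved
non-collision for mixed Poisson and Gibbs measures in dimension $d\ge2$; see
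\cite{DFPT} for an adaptation to some determinantal fields. They too avoid cross
terms, by taking a maximum over a grid of small cubes. That test function is not
smooth, and their argument relies on a quasi-continuity lemma for closed forms.
Our capacity estimate uses no result from the theory of Dirichlet forms.

One point in the statement needs care. The proof in \cite{O04} uses countable
subadditivity of the capacity. The set function defined there, if read literally,
lacks this property, and under that reading the theorem fails already for the
sine kernel (Proposition~\ref{p:literal}). We prove that the literal set function
vanishes on the collisions in each bounded region. Hence every countably
subadditive capacity below it vanishes on the whole collision set.

Section~\ref{s:2} contains the statements, and Section~\ref{s:3} recalls the
class of test functions. The whole proof of the main theorem is in
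Section~\ref{s:4}. Section~\ref{s:5} proves Proposition~\ref{p:literal}, and
Section~\ref{s:6} records what the proof gives for fields that are not
determinantal.

\section{Set up and the main result}\label{s:2}

As in \cite{O04}, let $\sE\subset\R^d$, $d\ge1$, be the closure of a domain with
smooth boundary. We write $\Theta$ for the space of locally finite configurations
$\theta=\sum_i\delta_{x_i}$ on $\sE$, with the vague topology. Points are always
listed with their multiplicity. A probability measure $\mu$ on $\Theta$, or
random point field, has the $n$-correlation function $\rho_n$ if
\begin{equation}\label{e:corr}
\int_\Theta\ \sum_{i_1,\dots,i_n\text{ distinct}}F(x_{i_1},\dots,x_{i_n})\,d\mu
=\int_{\sE^n}F\rho_n\,dx_1\cdots dx_n
\end{equation}
for all Borel $F\ge0$. It is determinantal with kernel $\sK$ if
$\rho_n=\det(\sK(x_i,x_j))_{i,j\le n}$ for every $n$. The equilibrium state of
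Dyson's model is the \emph{sine field}, for which $\sE=\R$ and
$\sK(x,y)=\sin(\pi(x-y))/(\pi(x-y))$.

For a local smooth function $\ff$ on $\Theta$ (see Section~\ref{s:3}) put
\begin{gather*}
\mathbb{D}[\ff,\ff]=\frac12\sum_i|\nabla_{x_i}\ff|^2,\qquad
\cE(\ff,\ff)=\int_\Theta\mathbb{D}[\ff,\ff]\,d\mu,\\
\cE_1(\ff)=\cE(\ff,\ff)+\int_\Theta\ff^2\,d\mu .
\end{gather*}
Let $\di$ consist of the local smooth $\ff$ with $\cE_1(\ff)<\infty$.
For $B\subset\Theta$ define
\begin{align}
\Cp_0(B)&=\inf\{\cE_1(\ff)\,;\ \ff\in\di,\ \ff\ge1\
 \mu\text{-a.e.\ on some open }O\supset B\},\label{e:cap0}\\
\Cp(B)&=\inf\Big\{\sum_{k=1}^\infty\Cp_0(B_k)\,;\
 B\subset\bigcup_{k=1}^\infty B_k\Big\}.\label{e:cap}
\end{align}
Formula \eqref{e:cap0} is the one written in \cite{O04}, and \eqref{e:cap}
supplies the countable subadditivity used in Lemma 4.1 of that paper.
By construction $\Cp$ is the \emph{largest} monotone, countably subadditive set
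function below $\Cp_0$.

The sets to be estimated are
\[
\sA_r=\{\theta\,;\ \theta(\{x\})\ge2\text{ for some $x\in\sE$ with }|x|\le r\},
\qquad \sA=\bigcup_{r\in\N}\sA_r .
\]

\begin{thm}[Osada]\label{t:main}
If $\mu$ is determinantal and its kernel $\sK$ is locally Lipschitz continuous,
then $\Cp_0(\sA_r)=0$ for every $r\in\N$, and
\[
\Cp(\sA)=0 .
\]
\end{thm}

To pass to trajectories we quote three results. None of them enters the proof of
Theorem~\ref{t:main}.
\begin{itemize}
\item[(a)] If the correlation functions are locally bounded and $(\cE,\di)$ is
closable on $L^2(\Theta,\mu)$, then the closure is a quasi-regular Dirichlet form
with an associated diffusion $(\{\mathsf{P}_\theta\},\{\mathbb{X}_t\})$
\cite[Theorem 1 and Corollary 1]{O96}.
\item[(b)] The 1-capacity of such a form is monotone and countably subadditive.
From quasi every (q.e.)\ starting point, a set of capacity zero is almost surely
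never hit \cite[Sections III.2 and IV.5]{MR}.
\item[(c)] For the sine field $(\cE,\di)$ is closable \cite[Proposition 4]{Sp}.
\end{itemize}
The 1-capacity of the closure is defined by \eqref{e:cap0} with a larger class of
test functions. So it is at most $\Cp_0$, and by (b) it is at most $\Cp$.
Theorem~\ref{t:main} therefore gives:

\begin{cor}\label{c:paths}
Let $\mu$ be as in Theorem~\ref{t:main} and let $(\cE,\di)$ be closable. Then
\[
\mathsf{P}_\theta(\mathbb{X}_t\notin\sA\text{ for all }t>0)=1
\quad\text{for q.e.\ }\theta .
\]
This holds in particular for Dyson's model in infinite dimension.
\end{cor}

Finally, $\Cp$ cannot be replaced by $\Cp_0$ in the last assertion of
Theorem~\ref{t:main}. The reason is that $\sA$ is dense and the functions in
$\di$ are continuous.

\begin{prop}\label{p:literal}
For the sine field, $\Cp_0(\sA)=1$.
\end{prop}

\section{Preliminary}\label{s:3}

Let $\pi_s\theta$ be the restriction of $\theta$ to $\{|x|<s\}$. A function $\ff$
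on $\Theta$ is \emph{local} if $\ff=\ff\circ\pi_s$ for some $s$, and hence for
all larger $s$. A local function is \emph{smooth} if
$(x_1,\dots,x_n)\mapsto\ff(\delta_{x_1}+\dots+\delta_{x_n})$ is smooth on $\sE^n$
for every $n$. Its gradients $\nabla_{x_i}\ff$ are taken in these variables.
At each $\theta$ only finitely many of them are non-zero.

A local smooth function is continuous. Indeed, let $\theta_k\to\theta$, and
choose $s$ with $\ff=\ff\circ\pi_s$ and $\theta(\{|x|=s\})=0$. For large $k$ the
configurations $\pi_s\theta_k$ and $\pi_s\theta$ have the same finite number of
points, and these points converge when suitably labeled.
Thus $\ff(\theta_k)\to\ff(\theta)$.

\section{Proof of Theorem~\ref{t:main}}\label{s:4}

We first reduce the problem to two particles. Here $\mu$ may be any random point
field with a locally integrable 2-correlation function.

\begin{lem}\label{l:pair}
Let $\varphi\in C_c^\infty(\R^d\times\R^d)$ be real and symmetric, with
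$\varphi(x,x)=1$ for $|x|\le r$. Then
\begin{equation}\label{e:pair}
\Cp_0(\sA_r)\le\frac92\int_{\sE^2}
\big(\varphi^2+|\nabla_x\varphi|^2\big)\rho_2\,dx\,dy .
\end{equation}
\end{lem}

\begin{proof}
For $\theta=\sum_i\delta_{x_i}$ set
\[
S(\theta)=\sum_{i<j}\varphi(x_i,x_j)^2,\qquad \ff=\frac{S}{1+S}.
\]
Both functions are local and smooth, because $\varphi\in C_c^\infty$.
For each $i$ we have $\sum_{j\ne i}\varphi(x_i,x_j)^2\le S$. So the symmetry of
$\varphi$ and the Cauchy--Schwarz inequality give
\begin{align*}
|\nabla_{x_i}\ff|^2
&=\frac{4}{(1+S)^4}\,
\Big|\sum_{j\ne i}\varphi(x_i,x_j)\nabla_x\varphi(x_i,x_j)\Big|^2\\
&\le\frac{4S}{(1+S)^4}\sum_{j\ne i}|\nabla_x\varphi(x_i,x_j)|^2 .
\end{align*}
Since $4S\le(1+S)^4$ and $\ff^2\le S$, summing over $i$ yields
\[
\ff^2+\mathbb{D}[\ff,\ff]\le
\frac12\sum_i\sum_{j\ne i}\big(\varphi^2+|\nabla_x\varphi|^2\big)(x_i,x_j).
\]
By \eqref{e:corr}, $\cE_1(3\ff)$ is at most the right hand side of
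\eqref{e:pair}; in particular $3\ff\in\di$. On $\sA_r$ we have $S\ge1$, that is,
$\ff\ge1/2$. Hence the open set $\{3\ff>1\}$ contains $\sA_r$, and
$\Cp_0(\sA_r)\le\cE_1(3\ff)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $r$ and let $U=\{x\in\R^d\,;\,|x|\le R\}$, where $R=r+2$. On the compact set
$(\sE\cap U)^2$ the function
$\rho_2(x,y)=\sK(x,x)\sK(y,y)-\sK(x,y)\sK(y,x)$ is Lipschitz, and
$\rho_2(x,x)=0$. So there is a constant $c_1$ with
\begin{equation}\label{e:rho}
\rho_2(x,y)\le c_1|x-y|\qquad(x,y\in\sE\cap U).
\end{equation}

For $n\in\N$ and $t\ge0$ let
\[
h_n(t)=(1+n^nt^2)^{-1/n}.
\]
This function decreases from $1$ to $0$, and $h_n(t)\le n^{-1}t^{-2/n}\to0$ as
$n\to\infty$ for each $t>0$. Moreover
$t|h_n'(t)|=\frac2n\,\frac{n^nt^2}{1+n^nt^2}\,h_n(t)\le\frac2n$, whence
\begin{equation}\label{e:h}
\int_0^\infty h_n'(t)^2\,t\,dt\le\frac2n\int_0^\infty|h_n'(t)|\,dt=\frac2n .
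\end{equation}

Take a smooth $\chi\colon\R^d\to[0,1]$ supported in $U$, with $|\nabla\chi|\le1$
and $\chi(x)=1$ for $|x|\le r$. Since $h_n$ is a smooth function of $t^2$,
Lemma~\ref{l:pair} applies to
\[
\varphi(x,y)=\chi(x)\chi(y)h_n(|x-y|).
\]
This function is supported in $U^2$. With $t=|x-y|$ it satisfies
$0\le\varphi\le h_n(t)$ and $|\nabla_x\varphi|\le h_n(t)+|h_n'(t)|$.
We insert these bounds and \eqref{e:rho} into \eqref{e:pair}, and use polar
coordinates for $x-y$. As $t\cdot t^{d-1}\le(2R)^{d-1}t$ on $[0,2R]$, we obtain
\begin{equation}\label{e:end}
\Cp_0(\sA_r)\le c_2\int_0^{2R}\big(h_n(t)^2+h_n'(t)^2\big)\,t\,dt
\end{equation}
with $c_2$ independent of $n$. By bounded convergence and \eqref{e:h}, the right
hand side tends to $0$ as $n\to\infty$. Thus $\Cp_0(\sA_r)=0$ for every $r$, and
$\Cp(\sA)=0$ by \eqref{e:cap}.
\end{proof}

\section{Proof of Proposition~\ref{p:literal}}\label{s:5}

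This section only explains the definition \eqref{e:cap}, and nothing else depends
on it. Let $\mu$ be the sine field.

\begin{lem}\label{l:support}
Every non-empty open subset of $\Theta$ has positive $\mu$-measure.
\end{lem}

\begin{proof}
Let $I=(-s,s)$, and let $K_I$ be the trace class operator on $L^2(I)$ with the
sine kernel. On $L^2(\R)$ this kernel gives the orthogonal projection onto the
functions whose Fourier transform is supported in $[-\pi,\pi]$. Such functions
are analytic, so only the zero function among them is supported in $I$. Hence the
eigenvalues of $K_I$ lie in $[0,1)$, and $\det(1-K_I)>0$.

In this situation the law of $\pi_s\theta$ on $\{\theta(I)=n\}$ has the density
\[
\det(1-K_I)\,\det(L(x_i,x_j))_{i,j\le n}
\]
with respect to $dx_1\cdots dx_n/n!$, where $L$ is the kernel of
$K_I(1-K_I)^{-1}$ \cite[p.~934]{So}. The kernel
\[
L(x,y)-\sK(x,y)=\big(\sK(\cdot,x),(1-K_I)^{-1}\sK(\cdot,y)\big)_{L^2(I)}
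\]
is non-negative definite, so $\det(L(x_i,x_j))\ge\det(\sK(x_i,x_j))$. The latter
is the Gram determinant of the functions $k\mapsto e^{\sqrt{-1}kx_j}$ in
$L^2([-\pi,\pi],dk/2\pi)$, and it is positive when the $x_j$ are distinct.
So all these densities are positive almost everywhere.

By the definition of the vague topology, a non-empty open subset of $\Theta$
contains a set
$\{\theta\,;\ \pi_s\theta=\sum_{i=1}^n\delta_{x_i},\ (x_1,\dots,x_n)\in V\}$
with $s>0$, $n\ge0$ and $V\subset I^n$ open and non-empty. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:literal}]
The constant function $1$ shows that $\Cp_0(\sA)\le1$. Conversely, let
$\ff\in\di$ satisfy $\ff\ge1$ $\mu$-a.e.\ on an open set $O\supset\sA$. The set
$O\cap\{\ff<1\}$ is open and null, so it is empty by Lemma~\ref{l:support}.
For any $\theta$ we have $\theta+2\delta_x\in\sA\subset O$, and by locality
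$\ff(\theta)=\ff(\theta+2\delta_x)\ge1$ when $|x|$ is large.
Thus $\ff\ge1$ everywhere and $\cE_1(\ff)\ge1$.
\end{proof}

\section{Non-determinantal case}\label{s:6}

The determinantal structure entered Section~\ref{s:4} only through
\eqref{e:rho}, and for $d\ge2$ that bound is more than we need.

\begin{prop}\label{p:general}
Let $\mu$ be a random point field on $\sE$ with a 2-correlation function.
Suppose that for each $R$ there is a constant $c_3$ such that
\begin{equation}\label{e:general}
\rho_2(x,y)\le c_3|x-y|^{2-d}\qquad
\text{for a.e.\ }x,y\in\sE\text{ with }|x|,|y|\le R .
\end{equation}
Then $\Cp_0(\sA_r)=0$ for every $r$, and $\Cp(\sA)=0$.
\end{prop}

\begin{proof}
By \eqref{e:general}, $\rho_2$ is locally integrable, so Lemma~\ref{l:pair}
applies. Use \eqref{e:general} in place of \eqref{e:rho} in the proof of
Theorem~\ref{t:main}. Polar coordinates now produce the weight
$t^{2-d}\cdot t^{d-1}=t$, which gives \eqref{e:end} again.
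\end{proof}

\begin{rem}
(1) For $\sE=\R$, Proposition~\ref{p:general} shows that the hypothesis on
$\rho_3$ in \cite[Theorem 1.2]{AS} can be dropped.

(2) For $d\ge2$ it covers every field with locally bounded $\rho_2$, for example
Gibbs measures that satisfy a Ruelle bound $\rho_n\le\xi^n$.
Compare \cite{RS} and \cite[Section 7]{O04}.
\end{rem}

\end{document}
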